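\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Vir}{Vir}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\title[Endomorphisms of enveloping algebras]{Endomorphisms of the enveloping algebras of the Virasoro and Witt algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all endomorphisms of the universal enveloping algebra of the Virasoro algebra, and all homomorphisms between its central quotients: each is induced by an endomorphism of the Lie algebra. In particular, the analog of Dixmier's problem has a positive answer at every non-zero central charge. There every endomorphism is an automorphism, and the automorphism group is $\bC^\times$. We also prove that every injective endomorphism of the enveloping algebra of the polynomial vector fields on the line is an automorphism, and we compute the automorphism group. For the positive Witt algebra we find all endomorphisms with non-commutative image.
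\end{abstract}

\maketitle

\section{Introduction} \label{Intro}

Given a Lie algebra $\fl$, write $U(\fl)$ for its universal enveloping algebra. Every endomorphism of $\fl$ extends to $U(\fl)$, but usually $U(\fl)$ has many other endomorphisms, and they are hard to describe. Dixmier computed the automorphism group of the first Weyl algebra in \cite{Di68}, and asked there whether all of its endomorphisms are automorphisms. He treated the automorphisms of the primitive quotients of $U(\fsl_2)$ in \cite{Di73}, and Joseph found a wild automorphism of $U(\fsl_2)$ itself \cite{Jo76}. Tsuchimoto \cite{Ts05} and Belov-Kanel and Kontsevich \cite{BK07} proved that Dixmier's problem for the higher Weyl algebras is stably equivalent to the Jacobian problem.

For the Virasoro algebra $\Vir$ and the Witt algebra $W$, the corresponding questions have been studied at the level of Lie algebras: see \cite{Zh92} and \cite{Ba16} for endomorphisms and automorphisms of $\Vir$, and \cite{Bu23} for subalgebras of $W$. Work on the enveloping algebras has centered on ideals. Sierra and Walton proved that they are not noetherian \cite{SW14}, Iyudu and Sierra bounded the growth of their quotients \cite{IS20}, and Petukhov and Sierra described the Poisson spectra of the associated symmetric algebras \cite{PS23}. Recently Pham and Tan proved that the central quotient $U_c := U(\Vir)/(z-c)$ is simple for $c \ne 0$ \cite{PT26}. Thus $U_c$ is, like the Weyl algebra, a finitely generated simple domain with a polynomial associated graded algebra, and one may pose Dixmier's problem for it. As far as we know, even its automorphism group has not been determined.

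In this article we solve this problem. We find all Lie algebra homomorphisms from $\Vir$ to $U_c$ and to $U(\Vir)$, with no assumption of injectivity or of compatibility with any grading or filtration. All of them have degree at most~$1$. It follows that for $c \ne 0$ the only endomorphisms of $U_c$ are the rescalings $e_n \mapsto q^n e_n$.

We also treat the two one-sided Witt algebras $W_{\ge -1}$ and $W_{\ge 1}$. The algebra $U(W_{\ge -1})$ does have non-linear automorphisms. We find all of them, and we prove that there are no other injective endomorphisms. One case is left open: we have not decided whether $U(W_{\ge -1})$ has a non-trivial endomorphism whose image has Gelfand-Kirillov dimension at most~$3$.

Our starting point is Dixmier's method of studying ad-locally finite elements through their symbols in a family of filtrations \cite{Di68}. We show that an element of $U_c$ involving generators of both positive and negative weight is locally finite only on a subalgebra of dimension at most~$3$. Images of $\Vir$ which are this small would satisfy the quadratic relations of the tensor density modules, and these relations are impossible in $U_c$. In the one-sided cases there are too few locally finite elements for this argument. There we use the reduction modulo~$p$ of \cite{Ts05, BK07}, which was applied to finite dimensional Lie algebras in \cite{Ti17}, and then solve the resulting Poisson problem.

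Section~\ref{Dfns} fixes notation, and Section~\ref{Std} lists the evident homomorphisms. The results on $\Vir$ are stated in Section~\ref{VirSec}, and those on the one-sided algebras in Section~\ref{OneSided}. They are proven in Section~\ref{Proofs}. Section~\ref{Remarks} discusses the cases that remain.

\section{Definitions} \label{Dfns}

The ground field is $\bC$ unless another is named. Associative algebras and their homomorphisms are unital, and $\GK$ denotes Gelfand-Kirillov dimension.

\subsection{The algebras}

The {\em Virasoro algebra\/} $\Vir$ has basis $\{e_n : n \in \bZ\} \cup \{z\}$, where $z$ is central and
\begin{equation*}
   [e_m, e_n] = (n-m)\, e_{m+n} + \tfrac{1}{12} (n^3 - n)\, \delta_{m+n,0}\, z.
\end{equation*}
It is generated by $e_{\pm 1}$ and $e_{\pm 2}$, and $\bC z$ is its only non-zero proper ideal. The {\em Witt algebra\/} $W := \Vir / \bC z$ is realized by the vector fields $e_n = t^{n+1} \partial_t$. We write $W_{\ge m}$ for $\Span\{e_n : n \ge m\}$, and define $W_{\le m}$ similarly.

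For $c \in \bC$, the algebra $U_c := U(\Vir)/(z-c)$ has a basis consisting of the ordered monomials in the $e_n$. It contains
\begin{equation*}
   U^+ := U(W_{\ge 0}), \qquad U^- := U(W_{\le 0}), \qquad U^+ \cap U^- = \bC[e_0].
\end{equation*}
We regard $U(W_{\ge -1})$ and $U(W_{\ge 1})$ as subalgebras of $U_0 = U(W)$. Both have infinite Gelfand-Kirillov dimension. We set $\fb := \Span\{e_{-1}, e_0\}$.

The eigenvalues of $\ad e_0$ are called {\em weights.\/} If $u$ has weight $w$ and $h$ is a polynomial, then
\begin{equation} \label{shift}
   [h(e_0), u] = \bigl( h(e_0) - h(e_0 - w) \bigr) u.
\end{equation}

\subsection{Symbols} \label{Symbols}

Suppose that either $a$ and $b$ are positive real numbers or $a = b = 0$. Filter $U_c$ by setting
\begin{equation*}
   \deg_{a,b}(e_n) := 1 + an \quad (n \ge 0), \qquad
   \deg_{a,b}(e_n) := 1 + b|n| \quad (n \le 0).
\end{equation*}
The case $a = b = 0$ is the {\em standard filtration.\/} In the other cases each filtered piece is finite dimensional.

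The associated graded algebra is always $S := \bC[y_n : n \in \bZ]$. We write $\sigma(u) \in S$ for the {\em symbol\/} of a non-zero element $u$, so that $\sigma(e_n) = y_n$. Degrees add and symbols multiply under products. Moreover, $S$ has a Poisson bracket with the following property: $\deg [u,v] \le \deg u + \deg v - 1$, equality holds if and only if $\{\sigma(u), \sigma(v)\} \ne 0$, and in that case this bracket is the symbol of $[u,v]$. For the standard filtration it is
\begin{equation} \label{bracket}
   \{y_m, y_n\} = (n-m)\, y_{m+n}.
\end{equation}
For $a, b > 0$ it is given by~(\ref{bracket}) when $mn \ge 0$, and by $\{y_m, y_n\} = 0$ when $mn < 0$.

Let $K$ be the fraction field of $S$, and write $\partial_j$ for $\partial / \partial y_j$. For $f \in S$, define the following elements of the Lie algebra $K \otimes W$ over $K$:
\begin{equation*}
   df := \sum_j (\partial_j f)\, e_j, \qquad
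   d_+ f := \sum_{j > 0} (\partial_j f)\, e_j, \qquad
   d_- f := \sum_{j < 0} (\partial_j f)\, e_j.
\end{equation*}

\medbreak\noindent {\bf Definition.}
The {\em top index\/} $\Top(f)$ is the largest $j$ such that $\partial_j f \ne 0$. It is $-\infty$ if $df = 0$.

\medbreak
We will use the same notation over other fields, including $\bF_p$.

\subsection{Tensor densities} \label{TDMs}

For $\lambda, \mu \in \bC$, the {\em tensor density module\/} $\mathcal F_{\lambda, \mu}$ has basis $\{v_j : j \in \bZ\}$ and action
\begin{equation*}
   e_n v_j = (j + \mu + \lambda n)\, v_{j+n}, \qquad z v_j = 0.
\end{equation*}
The coefficient of $e_{m-i} e_{n+i} v_j$ is a polynomial of degree at most~$2$ in $i$. Hence $\mathcal F_{\lambda, \mu}$ is annihilated by the elements
\begin{equation*}
   \Omega_{m,n} := \sum_{i=0}^3 (-1)^i \tbinom{3}{i}\, e_{m-i}\, e_{n+i},
\end{equation*}
which are among the {\em differentiators\/} of \cite{BF16}. We need the following theorem of Kaplansky and Santharoubane \cite{KS85}.

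\begin{thm} \label{KS}
A simple\/ $\Vir$-module on which $e_0$ is diagonalizable with 1-dimensional eigenspaces is a subquotient of some $\mathcal F_{\lambda, \mu}$.
\end{thm}

\section{Standard homomorphisms} \label{Std}

\subsection{Coverings}

For each non-zero integer $k$ and each $q \in \bC^\times$, there is a well-known injective endomorphism $\iota_{k,q}$ of $\Vir$:
\begin{equation*}
   \iota_{k,q}(e_n) := \frac{q^n}{k}\, e_{kn} + \delta_{n,0}\, \frac{k^2 - 1}{24k}\, z,
   \qquad \iota_{k,q}(z) := kz.
\end{equation*}
On $W$ it is pull-back along $t \mapsto q t^k$. It induces an endomorphism of $U(\Vir)$ and a homomorphism $U_{kc} \to U_c$, which we denote by the same symbol. These are surjective only for $k = \pm 1$. The isomorphism $\iota_{-1,1} : U_{-c} \to U_c$ exchanges $U^+$ and $U^-$.

\subsection{Triangular automorphisms} \label{Triang}

Let $f$ be a polynomial without constant term. Left and right multiplication by $e_{-1}$ commute, so $\ad f(e_{-1})$ is the product of $\ad e_{-1}$ and an operator commuting with it. It is therefore locally nilpotent on $U(W_{\ge -1})$, and
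\begin{equation*}
   \tau_f := \exp \bigl( \ad f(e_{-1}) \bigr)
\end{equation*}
is an automorphism of this algebra. It fixes $e_{-1}$ and maps $e_0$ to $e_0 + e_{-1} f'(e_{-1})$.

\subsection{Winding automorphisms}

The derived algebra of $W_{\ge 1}$ is $W_{\ge 3}$. Hence adding arbitrary scalars to $e_1$ and $e_2$ and fixing the other $e_n$ defines an automorphism of $U(W_{\ge 1})$, called a {\em winding automorphism.\/}

\section{The Virasoro algebra} \label{VirSec}

The following theorem is our main result.

\begin{thm} \label{main}
For every $c \in \bC$, each non-zero Lie algebra homomorphism\/ $\Vir \to U_c$ is the composition of some $\iota_{k,q}$ with the natural map\/ $\Vir \to U_c$.
\end{thm}

Such a homomorphism maps $z$ to $kc$. This gives the next two corollaries at once.

\begin{cor} \label{homs}
The algebra homomorphisms $U_{c'} \to U_c$ are the maps $\iota_{k,q}$ with $c' = kc$, together with the augmentation $e_n \mapsto 0$ in the case $c' = 0$.
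\end{cor}

\begin{cor} \label{Dixmier}
For $c \ne 0$, every endomorphism of $U_c$ is an automorphism, of the form $e_n \mapsto q^n e_n$.
\end{cor}

The theorem also covers the case in which the central charge is not specialized.

\begin{cor} \label{UVir}
The endomorphisms of $U(\Vir)$ and of $U(W)$ are the augmentation and the maps $\iota_{k,q}$. Both algebras have automorphism group\/ $\bC^\times \rtimes \bZ/2\bZ$.
\end{cor}

In particular, every algebra endomorphism of $U(\Vir)$ is a Hopf algebra endomorphism.

\section{One-sided Witt algebras} \label{OneSided}

For the polynomial vector fields on the line, the triangular automorphisms account for all of the non-linearity.

\begin{thm} \label{line}
Let $\varphi$ be an endomorphism of $U(W_{\ge -1})$ whose image has Gelfand-Kirillov dimension greater than~$3$. Then $\varphi = \tau_f \circ \iota_{1,q}$ for unique $f$ and $q$. In particular, every injective endomorphism of $U(W_{\ge -1})$ is an automorphism, and the automorphism group is $e_{-1} \bC[e_{-1}] \rtimes \bC^\times$.
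\end{thm}

The endomorphisms of $U(W_{\ge 1})$ with commutative image are obtained by mapping $e_1$ and $e_2$ to any two commuting elements and the other $e_n$ to zero. The rest are standard.

\begin{thm} \label{positive}
Every endomorphism of $U(W_{\ge 1})$ with non-commutative image is of the form $\iota_{k,q} \circ \omega$, where $k \ge 1$ and $\omega$ is a winding automorphism. In particular, the automorphism group is\/ $\bC^2 \rtimes \bC^\times$.
\end{thm}

\section{Proofs} \label{Proofs}

Whenever a homomorphism $\varphi$ is under discussion, we write $F_n$ for $\varphi(e_n)$.

\subsection{Symbols and growth}

The first lemma applies to both of the Poisson brackets of Section~\ref{Symbols}.

\begin{lemma} \label{top}
Suppose that $M := \Top(f)$ and $N := \Top(g)$ are positive.
\begin{enumerate}
\item[(i)]
Over any field, $\Top \{f,g\} \le M+N$, and $\partial_{M+N} \{f,g\} = (N-M)\, \partial_M f\, \partial_N g$.
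\item[(ii)]
In characteristic zero, if $d_+ f$ and $d_+ g$ are linearly independent over $K$, then\/ $\Top \{f,g\} > \max(M,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\{f,g\} = \sum_{i,j} \partial_i f\, \partial_j g\, \{y_i, y_j\}$. Let $r > \max(M,N)$. Then $\partial_r$ kills every $\partial_i f$ and $\partial_j g$, and a non-zero term with $i+j = r$ has $i, j > 0$. Therefore $\partial_r \{f,g\}$ is the coefficient of $e_r$ in $[d_+ f, d_+ g]$. This gives~(i).

For~(ii), assume that $M \ge N$. Subtracting a multiple of $d_+ f$ from $d_+ g$ does not change their bracket, and yields a non-zero element whose highest index $N'$ satisfies $0 < N' < M$. Hence the coefficient of $e_{M+N'}$ is non-zero.
\end{proof}

\begin{lemma} \label{growth}
Fix one of the filtrations, and let $A$ be a subalgebra of $U_c$. If the elements $d\sigma(u)$, for $u \in A \setminus \{0\}$, span a $K$-space of finite dimension $m$, then\/ $\GK A \le m$.
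\end{lemma}

\begin{proof}
The symbols of the elements of $A$ span a subalgebra $\overline A$ of $S$ which involves only finitely many variables. By the Jacobian criterion, its transcendence degree is at most $m$. Polynomials whose lexicographic leading exponents are linearly independent are algebraically independent, so the leading exponents of the elements of $\overline A$ lie in a lattice of rank at most $m$. Hence the elements of $\overline A$ of ordinary degree at most $r$ form a space of dimension $O(r^m)$. If $V$ is a finite dimensional subspace of $A$, then the symbols of the elements of $V^r$ have ordinary degree $O(r)$, and they span a space of dimension $\dim V^r$.
\end{proof}

The next lemma uses a theorem of Smith and Zhang \cite{SZ98}: if $B$ is a finitely generated Ore domain satisfying no polynomial identity, then the center of its quotient division ring has transcendence degree at most $\GK B - 2$.

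\begin{lemma} \label{comm}
Let $B$ be a subalgebra of $U_c$. Suppose either that\/ $\GK B \le 1$, or that\/ $\GK B \le 2$ and $B$ has a non-scalar central element. Then $B$ is commutative.
\end{lemma}

\begin{proof}
We may assume that $B$ is finitely generated. As a domain of finite Gelfand-Kirillov dimension, it has a quotient division ring $D$. Non-scalar elements of $U_c$ are transcendental, so by \cite{SZ98} $B$ satisfies a polynomial identity. By Posner's theorem, $D$ is finite dimensional over its center. The standard degree extends to $D$, and $\sigma$ extends to a homomorphism $D^\times \to K^\times$.

Suppose that $u \in D$ is a non-zero commutator. Its reduced trace is zero, so its minimal polynomial over the center, of degree $m$ say, has no term of degree $m-1$. By Wedderburn's factorization theorem \cite[(16.9)]{La01}, this polynomial is $(X - u_1) \cdots (X - u_m)$ for some conjugates $u_i$ of $u$. Thus $\sum u_i = 0$. But every $u_i$ has the same degree and symbol as $u$, so the sum has symbol $m\, \sigma(u) \ne 0$, a contradiction.
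\end{proof}

\subsection{Locally finite elements}

For $u \in U_c$, let $\Fin(u)$ be the subalgebra consisting of those $v$ which lie in a finite dimensional $(\ad u)$-invariant subspace.

\begin{prop} \label{mixed}
\begin{enumerate}
\item[(i)]
If $u \in U_c$ lies in neither $U^+$ nor $U^-$, then\/ $\GK \Fin(u) \le 3$.
\item[(ii)]
If $u \in U(W_{\ge -1})$ does not lie in $U(\fb)$, then\/ $\GK \bigl( \Fin(u) \cap U(W_{\ge -1}) \bigr) \le 3$.
\end{enumerate}
\end{prop}

\begin{proof}
For~(i), we first find $a, b > 0$ such that $f := \sigma(u)$ has both $d_+ f \ne 0$ and $d_- f \ne 0$. Let $C$ be large, and let $(a,b)$ run over the segment from $(C,1)$ to $(1,C)$. Some monomial of $u$ contains a positive index and some monomial contains a negative index. Since $\max(a,b) \ge C/2$, no power of $e_0$ has maximal degree in $u$. Thus the segment is covered by the set where $d_+ f \ne 0$ and the set where $d_- f \ne 0$. These sets are closed, the first contains $(C,1)$, and the second contains $(1,C)$, so they meet.

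Fix such a pair $(a,b)$, and note that $\deg u > 1$. Let $g$ be the symbol of a non-zero element $v$ of $\Fin(u)$. Then $\{f, \cdot\}^j g = 0$ for some $j$, as otherwise the degrees $\deg v + j (\deg u - 1)$ of the elements $(\ad u)^j v$ would be unbounded.

We claim that every $g \in S$ killed by a power of $\{f, \cdot\}$ satisfies $d_+ g \in K\, d_+ f$. By induction on the power we may assume this for $\{f,g\}$, and so $\Top \{f,g\} \le \Top(f)$. Lemma~\ref{top}(ii) now gives the claim. By symmetry, $d_- g \in K\, d_- f$. Hence $dg$ lies in the $K$-span of $d_+ f$, $d_- f$, and $e_0$, and Lemma~\ref{growth} applies.

For~(ii), take $(a,b) = (C,1)$, so that $d_+ f \ne 0$. The same argument places $dg$ in the $K$-span of $d_+ f$, $e_0$, and $e_{-1}$.
\end{proof}

The bound in~(i) is attained: $\Fin(e_1 + e_{-1})$ contains $U(\fsl_2)$.

\subsection{Images of the Virasoro algebra}

\begin{prop} \label{large}
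Let $\varphi : \Vir \to U_c$ be a non-zero Lie algebra homomorphism, and let $A$ be the algebra generated by $\varphi(z)$ and the $F_n$ with $n \ge -1$. Then\/ $\GK A > 3$.
\end{prop}

\begin{proof}
Suppose that $\GK A \le 3$. The $F_n$ are all non-zero, and $A$ is the direct sum of the eigenspaces $A_n$ of $\ad F_0$, where $n \in \bZ$. Write $T$ for $F_1$. If $V$ is a finite dimensional subspace of $A_0$ containing~$1$, then $(V + \bC T)^{2r}$ contains the direct sum of the spaces $T^i V^r$ with $0 \le i \le r$. Therefore $\GK A_0 \le 2$. The element $F_0$ is non-scalar and central in $A_0$, so $A_0$ is commutative by Lemma~\ref{comm}.

A filtered ring whose associated graded ring is a commutative domain embeds in a division ring \cite{Co61}. Fix such an embedding of $U_c$, and let $Q_0$ be the subfield generated by $A_0$. Then $A_n \subseteq T^n Q_0$ for all $n$. This is clear for $n \le 0$, and for $n > 0$ and $v \in A_n$ we have $T^{-n} v = (F_{-1}^n T^n)^{-1} (F_{-1}^n v)$. In particular, $T^{-1} A_0 T \subseteq Q_0$. Also, $T v T^{-1} = (T v F_{-1}) (T F_{-1})^{-1}$ lies in $Q_0$ for $v \in A_0$. Hence
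\begin{equation*}
   Q := \bigoplus_{n \in \bZ} T^n Q_0
\end{equation*}
is a ring containing $A$. It is graded by $\ad F_0$, and its non-zero homogeneous elements are invertible.

We claim that $F_{-2} \in Q$. Since $U(W_{\ge 1})$ has infinite Gelfand-Kirillov dimension, it contains a non-zero element $u$ such that $\varphi(u) = 0$. The kernel is invariant under $\ad e_0$, so we may take $u$ to be a weight vector whose standard degree is minimal among such elements. Let $n$ be the least index occurring in $u$, and write $u = \sum_j u_j e_n^j$ with $u_j \in U(W_{\ge n+1})$. Then $u' := \sum_j j\, u_j e_n^{j-1}$ is a non-zero weight vector of smaller degree, so $\varphi(u') \ne 0$. The elements $[e_{-2}, e_n]$ and $[e_{-n-2}, e_m]$, for $m > n$, lie in $W_{\ge -1} \oplus \bC z$. Hence
\begin{equation*}
   [e_{-n-2}, u] \in (2n+2)\, u' e_{-2} + U(W_{\ge -1} \oplus \bC z).
\end{equation*}
Applying $\varphi$ gives $\varphi(u') F_{-2} \in A$, which proves the claim. Consequently $F_n \in T^n Q_0$ for all $n \in \bZ$.

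The field $Q_0$ has the cardinality of $\bC$, so there is a ring homomorphism $Q_0 \to \bC$. It is not $\bC$-linear, but the structure constants of $\Vir$ are rational, so left multiplication by the $F_n$ and $\varphi(z)$ makes $Q \otimes_{Q_0} \bC$ a $\Vir$-module. Since $F_0 T^j = T^j (F_0 + j)$, the basis vectors $T^j \otimes 1$ are eigenvectors of $e_0$ with distinct eigenvalues. The elements $e_{\pm 1}$ act bijectively, so the module is simple. By Theorem~\ref{KS}, every $\Omega_{m,n}$ annihilates $1 \otimes 1$. That is,
\begin{equation} \label{Omega}
   F_m F_n - 3 F_{m-1} F_{n+1} + 3 F_{m-2} F_{n+2} - F_{m-3} F_{n+3} = 0
\end{equation}
in $U_c$, for all $m$ and $n$.

Now use $\deg_{1,1}$, whose filtered pieces are finite dimensional. The $F_n$ are linearly independent, so $\deg F_n \to \infty$ as $|n| \to \infty$. Hence there exist $m$ and $n$ such that $\deg F_m > \deg F_{m-i}$ and $\deg F_n > \deg F_{n+i}$ for $i = 1, 2, 3$. The first term of~(\ref{Omega}) then has larger degree than the others, a contradiction.
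\end{proof}

We need one more fact about the standard bracket~(\ref{bracket}).

\begin{lemma} \label{opposite}
Let $f \in \bC[y_0, y_1, \ldots]$ and $g \in \bC[y_0, y_{-1}, \ldots]$ be non-zero homogeneous polynomials, of weights $k > 0$ and $-l < 0$, respectively. Then $\{g,f\} \ne 0$.
\end{lemma}

\begin{proof}
Suppose that
\begin{equation} \label{gf}
   \sum_{i,j \ge 0} (i+j)\, y_{j-i}\, \partial_{-i} g\, \partial_j f = 0.
\end{equation}
Grade $S$ by giving $y_n$ degree $|n|$. The component of~(\ref{gf}) of degree $k+l$ consists of the terms with $ij = 0$, and it is $k f \partial_0 g + l g \partial_0 f$. Its vanishing means that $\partial_0 (g^k f^l) = 0$, so neither $f$ nor $g$ involves $y_0$.

Now the terms of~(\ref{gf}) with $j > i$, $j = i$, and $j < i$ are distinguished by their degrees in the positive and in the negative variables, so each of these three partial sums is zero. The non-zero $\partial_{-i} g$ have distinct weights, so they are linearly independent over $\bC[y_0, y_1, \ldots]$. Let $r$ and $s$ be the least positive integers such that $\partial_{-r} g \ne 0$ and $\partial_s f \ne 0$. By symmetry we may assume that $r \le s$. The sums over $j = i$ and $j > i$ give
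\begin{equation*}
   \partial_r f = 0, \qquad \sum_{j > r} (r+j)\, y_{j-r}\, \partial_j f = 0.
\end{equation*}
The first equation shows that $r < s$. The variable $y_{s-r}$ does not occur in $f$, so applying $\partial_{s-r}$ to the second gives $\partial_s f = 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varphi : \Vir \to U_c$ be non-zero. The algebra $\fb$ acts locally finitely on $W_{\ge -1} \oplus \bC z$. Therefore by Propositions~\ref{mixed}(i) and~\ref{large}, each element of $\varphi(\fb)$ lies in $U^+$ or in $U^-$. Since $\varphi(\fb)$ is a vector space, it lies entirely in one of them. Applying this to the homomorphisms $\varphi \circ \iota_{k,1}$ with $k = \pm 1, \pm 2$, we find that each of
\begin{equation*}
   \Span\{F_{-1}, F_0\}, \qquad \Span\{F_0, F_1\}, \qquad \bC F_{-2}, \qquad \bC F_2
\end{equation*}
lies in $U^+$ or in $U^-$.

The elements $F_1$ and $F_{-1}$ do not both lie in $U^+$. If they did, then all weights occurring in $2F_0 = [F_{-1}, F_1]$ would be positive, and comparing lowest weights would contradict $[F_0, F_1] = F_1$. Similarly, they do not both lie in $U^-$. After composing $\varphi$ with $\iota_{-1,1} : U_c \to U_{-c}$ if necessary, we have $F_{\pm 1} \in U^\pm$, and so $F_0 \in \bC[e_0]$. The relations $[F_{\mp 1}, F_{\pm 2}] = \pm 3 F_{\pm 1}$ force $F_{\pm 2} \in U^\pm$. Thus $F_{\pm n} \in U^\pm$ for all $n > 0$.

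Apply~(\ref{shift}) to the weight components of the equation $[F_0, F_n] = n F_n$. It shows that for some integer $k \ge 1$, $F_0 \in \frac{1}{k} e_0 + \bC$ and $F_n$ has weight $kn$. By Lemma~\ref{opposite}, the standard degrees satisfy
\begin{equation*}
   \deg\, [F_{-m}, F_n] = \deg F_{-m} + \deg F_n - 1 \qquad (m, n \ge 1).
\end{equation*}
Taking $m = n = 1$ gives $\deg F_{\pm 1} = 1$, and then taking $\{m,n\} = \{1,2\}$ gives $\deg F_{\pm 2} = 1$. Hence for $n = \pm 1, \pm 2$ there are scalars $q_n$ such that $F_n = \frac{1}{k} q_n e_{kn}$. The same three brackets give $q_1 q_{-1} = 1$ and $q_{\mp 1} q_{\pm 2} = q_{\pm 1}$, so $q_n = q_1^n$. Thus $\varphi$ agrees with $\iota_{k, q_1}$ on a set of generators of $\Vir$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{UVir}]
For $U(W)$, take $c = c' = 0$ in Corollary~\ref{homs}. For $U(\Vir)$, let $L$ be an algebraic closure of $\bC(z)$. It is isomorphic to $\bC$ as a field, so Theorem~\ref{main} holds over $L$. The algebra $U(\Vir)$ embeds in $U(\Vir) \otimes_{\bC[z]} L$, which is the algebra $U_c$ over $L$ with $c = z$. Hence a non-zero homomorphism $\Vir \to U(\Vir)$ satisfies $F_n = \frac{1}{k} q^n e_{kn}$ for $n \ne 0$, where $q \in L^\times$. Both $q$ and $q^{-1}$ must lie in $\bC[z]$, so $q \in \bC^\times$.
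\end{proof}

\subsection{The Poisson problem}

We now turn to the one-sided algebras. Let $\fl$ be $W_{\ge 1}$ or $W_{\ge -1}$. For a field $L$, write $S_L(\fl)$ for the polynomial ring $L[y_n : e_n \in \fl]$ with the bracket~(\ref{bracket}).

\begin{prop} \label{Poisson}
Let $L$ have characteristic zero, and let $G_n \in S_L(\fl)$, for $e_n \in \fl$, satisfy $\{G_m, G_n\} = (n-m) G_{m+n}$.
\begin{enumerate}
\item[(i)]
If\/ $\fl = W_{\ge 1}$ and $G_3 \ne 0$, then there is an integer $k \ge 1$ such that $G_n \in L^\times y_{kn} + L$ for all $n$.
\item[(ii)]
If\/ $\fl = W_{\ge -1}$, $G_{-1} = y_{-1}$, and $G_0 = y_0$, then $G_n = y_n$ for all $n$.
\end{enumerate}
\end{prop}

\begin{proof}
In this proof $K$ is the fraction field of $S_L(\fl)$. We will construct a polynomial $g \in K[t]$ which plays the role of the covering $t \mapsto q t^k$, and then examine its critical values.

\smallbreak\noindent {\em Step 1: top indices.\/}
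Put $N_n := \Top(G_n)$. We claim that $N_1$ and $N_2$ are positive and that $N_n > \max(N_1, N_2)$ for some $n \ge 3$. In~(i), $dG_1$ and $dG_2$ are independent because $\{G_1, G_2\} \ne 0$, so Lemma~\ref{top}(ii) gives the claim with $n = 3$. In~(ii), $G_n$ has weight $n$, and the relations $\{y_{-1}, G_n\} = (n+1) G_{n-1}$ show that its linear part is $y_n$. Hence $N_n \ge n$.

For such an $n$, Lemma~\ref{top}(i) gives both $N_{n+2} = N_n + 2N_1$ and $N_{n+2} = N_n + N_2$. Put $k := N_1$. Then $N_2 = 2k$, and by induction $N_n = kn$ for all $n \ge 1$. By the same lemma, the non-zero elements $\alpha_n := k\, \partial_{kn} G_n$ satisfy
\begin{equation} \label{mult}
   \alpha_{m+n} = \alpha_m \alpha_n \qquad (m, n \ge 1,\ m \ne n).
\end{equation}
Thus $\alpha_1^3 \alpha_2 = \alpha_5 = \alpha_1 \alpha_2^2$, and it follows that $\alpha_n = \alpha^n$, where $\alpha := \alpha_1$.

\smallbreak\noindent {\em Step 2: the series $g$.\/}
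Let $D_n$ be the derivation $\{G_n, \cdot\}$ of $K$, acting on the field $K((t^{-1}))$ coefficientwise. Define
\begin{equation*}
   v_n := \sum_j (\partial_j G_n)\, t^{j+1}, \qquad E_n := D_n + v_n \partial_t.
\end{equation*}
For $n \ge 1$, the leading term of $v_n$ is $\frac{1}{k} \alpha^n t^{kn+1}$. Differentiating the relations among the $G_n$ gives
\begin{equation*}
   (n-m)\, v_{m+n} = D_m v_n - D_n v_m + v_m v_n' - v_n v_m',
\end{equation*}
and hence $[E_m, E_n] = (n-m) E_{m+n}$.

For $\kappa \in K^\times$ and $j \ge k$, the leading term of $E_1(\kappa t^{-j})$ is $-\frac{j}{k} \alpha \kappa t^{k-j}$. We may therefore solve $E_1 u = -1$ term by term, with $u = \alpha^{-1} t^{-k} + \cdots$. Put $g := 1/u$. This series has leading term $\alpha t^k$, its coefficients lie in $S_L(\fl)[\alpha^{-1}]$, and $E_1 g = g^2$. We claim that
\begin{equation} \label{Eg}
   E_n g = g^{n+1} \quad \mbox{whenever } e_n \in \fl.
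\end{equation}

Put $\epsilon_n := E_n g - g^{n+1}$. Applying the commutation relations of the $E_n$ to $g$ gives
\begin{equation} \label{eps}
   (n-m)\, \epsilon_{m+n} = (n+1) g^n \epsilon_m + E_m \epsilon_n
   - (m+1) g^m \epsilon_n - E_n \epsilon_m.
\end{equation}
For $n \ge 1$ we have $\deg_t \epsilon_n < k(n+1)$. If these $\epsilon_n$ are not all zero, let $r \ge 1$ be the minimum of $k(n+1) - \deg_t \epsilon_n$ over $n \ge 1$. Write the coefficient of $t^{k(n+1) - r}$ in $\epsilon_n$ as $c_n \alpha^n$, and put $\rho := r/k$. Then $c_1 = 0$, the $c_n$ are not all zero, and~(\ref{eps}) gives
\begin{equation*}
   (n-m)\, c_{m+n} = (n - m + \rho)\, c_m + (n - m - \rho)\, c_n.
\end{equation*}
The equations with $m = 1$ show that every $c_n$ is a multiple of $c_2$, and that $6 c_5 = (1 - \rho)(2 - \rho)(3 - \rho) c_2$. The equation with $(m,n) = (2,3)$ gives $c_5 = (\rho^2 - \rho + 2) c_2$. Hence $(\rho^3 + 5\rho + 6) c_2 = 0$. Since $\rho$ is a positive rational number, $c_2 = 0$, a contradiction. This proves~(\ref{Eg}) for $n \ge 1$.

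Finally, in case~(ii), let $m$ be $0$ or $-1$. For all $n \ge 2$, (\ref{eps}) reduces to $E_n \epsilon_m = (n+1) g^n \epsilon_m$. If $\epsilon_m$ were non-zero, comparing leading terms would give $\deg_t \epsilon_m = k(n+1)$ for every such $n$. Therefore $\epsilon_m = 0$.

\smallbreak\noindent {\em Step 3: $g$ is a polynomial.\/}
Suppose that some negative power of $t$ has a non-zero coefficient in $g$. Choose an $L$-algebra homomorphism $\xi : S_L(\fl)[\alpha^{-1}] \to L$ which is non-zero on this coefficient and is zero on all but finitely many $y_j$. Let $\bar g \in L((t^{-1}))$ be the image of $g$. It has degree $k$ and is not a polynomial.

Only finitely many of the scalars $\xi \{y_i, y_j\}$ are non-zero, so the maps $\xi \circ D_n$ span a finite dimensional space. Therefore
\begin{equation*}
   P := \Bigl\{ \sum_{n \ge 1} h_n s^{n+1} \in L[s] \, : \, \sum_{n \ge 1} h_n\, \xi \circ D_n = 0 \Bigr\}
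\end{equation*}
has finite codimension in $L[s]$. By~(\ref{Eg}), $h(\bar g) / \bar g'$ is a polynomial in $t$ for every $h \in P$. There is a non-zero $h$ such that both $h$ and $sh$ lie in $P$, so $\bar g$ is a rational function. If it had a finite pole over the algebraic closure of $L$, then so would $h(\bar g) / \bar g'$ for every $h \in P$ of degree at least~$3$. Thus $\bar g$ is a polynomial, a contradiction.

\smallbreak\noindent {\em Step 4: critical values.\/}
Choose $B$ and a finite extension $K'$ of $L(y_j : j \le B)$, inside an algebraic closure of $K$, which contains the coefficients and the critical points of $g$. The derivations $\partial_j$ and $D_n$ extend uniquely to the algebraic closure. Each $\partial_j$ preserves $K'$, and it kills $K'$ if $j > B$. We claim that
\begin{equation} \label{const}
   \mbox{if $\kappa \in K'$ and $D_n \kappa \in K'$ for all $n \ge 1$, then $d\kappa = 0$.}
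\end{equation}
Indeed, $D_n \kappa = \sum_j \partial_j \kappa\, \{G_n, y_j\}$. If $N := \Top(\kappa)$ is positive, then $\partial_{kn+N} D_n \kappa = \frac{1}{k} (N - kn) \alpha^n \partial_N \kappa$, which is impossible for large $n$. This proves the claim in case~(i). In case~(ii) we are left with
\begin{equation*}
   D_n \kappa = -n G_n\, \partial_0 \kappa - (n+1) G_{n-1}\, \partial_{-1} \kappa.
\end{equation*}
For large $n$, applying $\partial_{kn}$ gives $\partial_0 \kappa = 0$, and then applying $\partial_{k(n-1)}$ gives $\partial_{-1} \kappa = 0$.

Now let $\kappa = g(\gamma)$, where $g'(\gamma) = 0$. Evaluating~(\ref{Eg}) at $\gamma$ gives $D_n \kappa = \kappa^{n+1}$ whenever $e_n \in \fl$. By~(\ref{const}), every $D_n \kappa$ is zero.

\smallbreak\noindent {\em Step 5: conclusion.\/}
In case~(i), Step~4 shows that every critical point of $g$ is a root of $g$. Hence $g = \alpha (t - \beta)^k$ for some $\beta \in K' \cap K$, and~(\ref{Eg}) becomes
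\begin{equation*}
   v_n = \frac{\alpha^n}{k} (t - \beta)^{kn+1} - \frac{D_n \alpha}{k \alpha} (t - \beta) + D_n \beta.
\end{equation*}
Here $v_n \in t^2 K[t]$, and the equation $v_n'(0) = 0$ reads $D_n \alpha = (kn+1) \alpha^{n+1} (-\beta)^{kn}$. By~(\ref{const}), $\alpha \in L^\times$, and so $\beta = 0$. Thus $v_n = \frac{1}{k} \alpha^n t^{kn+1}$, which proves~(i).

In case~(ii), a critical value would satisfy both $D_{-1} \kappa = 1$ and $D_{-1} \kappa = 0$. Hence $g$ has no critical points, and $k = 1$. The ring $L[y_{-1}, y_0, y_1]$ is a sum of finite dimensional $\fsl_2$-modules, so $\{y_{-1}, \cdot\}$ is injective on its elements of positive weight. The element $G_1 - y_1$ lies in this ring, has weight~$1$, and is killed by $\{y_{-1}, \cdot\}$, so it is zero. Therefore $\alpha = 1$ and $\partial_2 G_2 = 1$, and the same argument shows that $G_2 = y_2$. This proves~(ii).
\end{proof}

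\subsection{Reduction modulo $p$}

We use Cassels' embedding theorem \cite{Ca76}: given a finitely generated field of characteristic zero and finitely many non-zero elements of it, for infinitely many primes $p$ there is an embedding of the field in $\bQ_p$ carrying those elements to units of the ring $\bZ_p$ of $p$-adic integers.

\begin{prop} \label{transfer}
Let $\varphi$ be an endomorphism of $U(\fl)$, with image $A$. Suppose either that\/ $\fl = W_{\ge 1}$ and $A$ is non-commutative, or that\/ $\fl = W_{\ge -1}$, $\GK A > 3$, and $\varphi$ fixes $e_{-1}$ and $e_0$. Then there is an integer $k \ge 1$ such that $F_n \in \bC^\times e_{kn} + \bC$ for $n = 1, 2$.
\end{prop}

\begin{proof}
Note that $F_3 \ne 0$, and use the standard filtration. The elements $d_+ \sigma(u)$, for $u \in A \setminus \{0\}$, span a $K$-space of dimension at least~$2$. Otherwise Lemma~\ref{growth} would give $\GK A \le 1$ in the first case, contrary to Lemma~\ref{comm}, and $\GK A \le 3$ in the second. By Lemma~\ref{top}(ii), there are therefore $u_1, u_2 \in U(\fl)$ such that the symbols $f_i := \sigma(\varphi(u_i))$ have distinct positive top indices $M_i$.

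Apply Cassels' theorem to the non-zero coefficients of $F_1$, $F_2$, $F_3$, $u_i$, and $\varphi(u_i)$. Among the resulting primes, keep those which are odd and exceed the degrees and top indices of the $f_i$. For $n \ge 3$ we have $2 F_n = [F_1, F_{n-1}] - [F_2, F_{n-2}]$. Hence for each of these primes $p$, $\varphi$ defines an endomorphism of the enveloping algebra of $\fl$ over $\bZ_p$, and so also of the enveloping algebra $\overline U$ over $\bF_p$.

Put $\zeta_n := e_n^p$ if $p \nmid n$, and $\zeta_n := e_n^p - e_{pn}$ if $p \mid n$. The formula
\begin{equation*}
   (\ad e_n)^p e_m = \prod_{j=-1}^{p-2} (m + jn)\; e_{m+pn}
\end{equation*}
shows that $\zeta_n$ is central in $\overline U$. Its symbol is $y_n^p$, so the $\zeta_n$ generate a polynomial ring $Z$.

{\em Every element $w$ of $\overline U$ commuting with $\varphi(\overline U)$ lies in $Z$.\/} To see this, note that $s := \sigma(w)$ Poisson commutes with $f_1$ and $f_2$. If $\Top(s)$ were positive, then by Lemma~\ref{top}(i) it would be congruent modulo $p$ to both $M_1$ and $M_2$. Thus $d_+ s = 0$. In the case $\fl = W_{\ge -1}$, $s$ also commutes with $y_{-1}$ and $y_0$, which gives $\partial_0 s = \partial_{-1} s = 0$. Hence $s$ is a polynomial in the $y_n^p$, and so it is the symbol of an element of $Z$. Subtract this element from $w$ and induct on the degree.

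It follows that $Z$ is the center of $\overline U$ and that $\varphi(Z) \subseteq Z$. As in \cite{KR00, BK07}, the center carries the Poisson bracket
\begin{equation*}
   \{w, w'\} := -\tfrac{1}{p} [\tilde w, \tilde w'] \bmod p,
\end{equation*}
where the tildes denote arbitrary lifts to $\bZ_p$. Since $\varphi$ is defined over $\bZ_p$, it preserves this bracket. Moreover,
\begin{equation} \label{KR}
   \{\zeta_m, \zeta_n\} = (n-m)\, \zeta_{m+n}.
\end{equation}
This is the formula of Kac and Radul \cite{KR00}, which may be checked in our setting as follows. The left side has standard degree less than $2p$, so it is a linear combination of $1$ and the $\zeta_j$. The homomorphism $e_j \mapsto t^{j+1} \partial_t$ to the Weyl algebra carries $\zeta_j$ to the central element $t^{p(j+1)} \partial_t^p$, and so it is injective on such combinations. In the Weyl algebra $[\partial_t^p, t^p] \equiv p! \equiv -p$ modulo $p^2$. Hence $\{\partial_t^p, t^p\} = 1$, and~(\ref{KR}) follows.

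Identify $Z$ with $S_{\bF_p}(\fl)$ by $\zeta_n \mapsto y_n$, and let $G_n^{(p)}$ correspond to $\varphi(\zeta_n)$. These polynomials satisfy the relations of Proposition~\ref{Poisson}. For $1 \le n < p$ we have $\varphi(\zeta_n) = F_n^p$. In particular, for $n = 1, 2, 3 < p$, the homogeneous component of $G_n^{(p)}$ of highest degree is the reduction of $\sigma(F_n)$, which is non-zero.

Consider also the filtration of $\overline U$ in which $e_j$ has degree $j+2$. Its associated graded ring is again polynomial, and $\zeta_j$ again has symbol $y_j^p$. Therefore, if $y_j$ is given degree $j+2$, then for $1 \le n < p$ the degree of $G_n^{(p)}$ is at most that of $F_n$. Thus for each $n$, the polynomials $G_n^{(p)}$ involve only a finite set of monomials, independent of $p > n$.

Let $L$ be a non-principal ultraproduct of our fields $\bF_p$. It has characteristic zero, and the $G_n^{(p)}$ define elements $G_n$ of $S_L(\fl)$ satisfying the hypotheses of Proposition~\ref{Poisson}. Hence there is a $k \ge 1$ such that for infinitely many $p$, $G_n^{(p)} \in \bF_p^\times y_{kn} + \bF_p$ for $n = 1, 2$. The non-zero coefficients of $F_1$ and $F_2$ remain non-zero modulo $p$, so $\sigma(F_n) \in \bC^\times y_{kn}$ for $n = 1, 2$.
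\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
By Proposition~\ref{transfer}, after precomposing with a winding automorphism we have $F_n \in \bC^\times e_{kn}$ for $n = 1, 2$, and hence for all $n$. Write $F_n = \frac{1}{k} q_n e_{kn}$. The $q_n$ satisfy~(\ref{mult}), so $q_n = q_1^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{line}]
The elements $F_{-1}$ and $F_0$ act locally finitely on the image of $\varphi$, so by Proposition~\ref{mixed}(ii) they lie in $U(\fb)$. We will show that
\begin{equation} \label{normal}
   F_{-1} \in \bC^\times e_{-1}, \qquad F_0 \in e_0 + e_{-1} \bC[e_{-1}].
\end{equation}
Given this, there are unique $f$ and $q$ such that $\tau_f \circ \iota_{1,q}$ agrees with $\varphi$ on $\fb$, and so we may assume that $\varphi$ fixes $e_{-1}$ and $e_0$. Then $F_n$ has weight $n$, and Proposition~\ref{transfer} gives $F_n \in \bC e_n$ for $n = 1, 2$. The relations $[e_{-1}, F_n] = (n+1) F_{n-1}$ now show that $\varphi$ is the identity.

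To prove~(\ref{normal}), note that the $F_n$ are non-zero because $W_{\ge -1}$ is simple. Let $\hat F_n$ be the component of $F_n$ of highest weight. All weights of $U(\fb)$ are non-positive, so the equation $[F_0, F_n] = n F_n$ shows that $\hat F_0$ lies in $\bC[e_0]$ and that $[\hat F_0, \hat F_n] = n \hat F_n$. As a commutator, $F_0$ has no constant term. By~(\ref{shift}), there is an integer $k \ge 1$ such that $\hat F_0 = \frac{1}{k} e_0$ and $\hat F_n$ has weight $kn$. It follows that $[\hat F_{-1}, \hat F_1] = \frac{2}{k} e_0$, and that $\hat F_{-1} = e_{-1}^k h(e_0)$ for some polynomial $h$.

Let these elements act on $\bC[t]$. There are polynomials $\pi_\pm$ such that $\hat F_{\pm 1} t^j = \pi_\pm(j)\, t^{j \pm k}$. Here $\pi_+(0) = 0$ and $\deg \pi_- = k + \deg h$. We have
\begin{equation*}
   \pi_+(j)\, \pi_-(j+k) - \pi_+(j-k)\, \pi_-(j) = 2j/k,
\end{equation*}
so $\deg \pi_+ + \deg \pi_- = 2$. Therefore $k = 1$ and $h$ is constant.

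Write $x$ for $e_{-1}$ and $\theta$ for $e_0$, and use the basis $\{x^j \theta^i\}$ of $U(\fb)$. We now know that $F_{-1}$ is a non-zero multiple of $x$ plus terms with $j \ge 2$, and that $F_0$ is $\theta$ plus terms with $j \ge 1$. Consider the numbers $i/(j-1)$, for the terms of $F_{-1}$ with $j \ge 2$, together with the numbers $(i-1)/j$, for the terms of $F_0$ with $i, j \ge 1$. Equation~(\ref{normal}) says that there are no such terms. Suppose that there are, and let $l/m$ be the largest of these numbers, written in lowest terms with $l \ge 0$ and $m \ge 1$.

Filter $U(\fb)$ by $\deg x = -l/m$ and $\deg \theta = 1$. The associated graded algebra is $\bC[x, \theta]$, with the Poisson bracket $\{x, \theta\} = x$ of degree $-1$. Put $w := x^m \theta^l$. The symbols of $F_{-1}$ and $F_0$ are $x P(w)$ and $\theta R(w)$, where $P$ and $R$ are polynomials whose degrees $r$ and $s$ are not both zero, and $R(0) = 1$. The relation $[F_{-1}, F_0] = F_{-1}$ gives $\{x P(w), \theta R(w)\} = x P(w)$. However,
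\begin{equation*}
   \{x w^r, \theta w^s\} = (1 + mr + ls)\, x w^{r+s}.
\end{equation*}
Comparing the highest powers of $w$ gives $s = 0$, and then comparing their coefficients gives $r = 0$. This contradiction proves~(\ref{normal}).
\end{proof}

\section{Remarks on the remaining cases} \label{Remarks}

The description of the endomorphisms is complete for $U(\Vir)$, for all of its central quotients, and for $U(W_{\ge 1})$. For $U(W_{\ge -1})$ we have found all automorphisms and all injective endomorphisms, but we have not excluded endomorphisms other than the augmentation whose images have Gelfand-Kirillov dimension at most~$3$. The proof of Proposition~\ref{large} does not apply to them, because its last step uses~(\ref{Omega}) with $m$ large and $n$ large and negative.

\medbreak\noindent {\bf Conjecture.}
Every endomorphism of $U(W_{\ge -1})$ other than the augmentation is an automorphism.

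\medbreak
The intermediate algebra $W_{\ge 0}$ behaves differently from both of its neighbors. Given any non-zero polynomial $h$, there is an injective endomorphism of $U(W_{\ge 0})$ which maps each element $u$ of weight $n$ to
\begin{equation*}
   u\, h(e_0)\, h(e_0 + 1) \cdots h(e_0 + n - 1).
\end{equation*}
For non-constant $h$ it is neither linear nor surjective. It does not preserve $U(W_{\ge 1})$, and extending the formula to $e_{-1}$ would require inverting $h(e_0 - 1)$. We have not classified the endomorphisms of $U(W_{\ge 0})$.

\end{document}
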